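\documentclass[a4paper,USenglish]{lipics-v2018}
\usepackage{amssymb,amsmath,amsthm}

\title{Lower Bounds for Quantum Dynamic Programming on Graphs of Bounded Treewidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{Theory of computation: Parameterized complexity and exact algorithms; Quantum query complexity}
\keywords{treewidth, pathwidth, planarity, random oracle, proof of work}
\nolinenumbers
\hideLIPIcs

\theoremstyle{plain}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\restate}[2]{{\renewcommand{\thetheorem}{\ref{#1}}\begin{theorem}#2\end{theorem}\addtocounter{theorem}{-1}}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\lab}{\mathsf{lab}}
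\newcommand{\con}{\mathsf{con}}

\begin{document}
\maketitle

\begin{abstract}
Dynamic programming decides the satisfiability of a formula of treewidth~$k$ in time~$\Oh^*(2^k)$. The classical lower bounds for this running time come from exhaustive search, which quantum computers accelerate quadratically. We show that, relative to a random oracle, dynamic programming admits no such acceleration: for every~$\varepsilon>0$ there are formulas of treewidth~$k$ and size~$\Oh(k)$, with a constant number of oracle gates, that require~$2^{(1-\varepsilon)k}$ quantum queries. The bound needs no complexity assumption. It also gives a hash-based proof of work on which the quantum advantage is an arbitrarily small power of the classical solving time. We then show that the hardness depends on the shape of the formula. With a constant number of oracle gates, $\Oh^*(2^{k/2})$ quantum queries suffice at pathwidth or cutwidth~$k$, and~$\Oh^*(2^{0.9k})$ suffice for planar formulas of treewidth~$k$. So planarity and linear layouts, which leave the classical lower bounds intact, do help a quantum algorithm.
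\end{abstract}

\section{Introduction}
Dynamic programming over a tree decomposition of width~$k$ solves \textsc{Satisfiability}, \textsc{Independent Set}, and many related problems in time~$\Oh^*(2^k)$. Lokshtanov, Marx, and Saurabh~\cite{LMS} proved that an improvement of the base would refute the Strong Exponential Time Hypothesis (SETH). Van Geffen, Jansen, de Kroon, and Morel~\cite{GJKM} showed that for \textsc{Independent Set} this remains true on planar graphs of cutwidth~$k$. Refutations of SETH were recently announced~\cite{Claude,OpenAI}, but they have not led to faster dynamic programming, and the optimality of the base~$2$ is studied as a hypothesis in its own right~\cite{IY,Lampis}.

This theory says little about quantum computers. The reductions of~\cite{GJKM,LMS} turn a search through~$2^k$ assignments into an instance of width about~$k$, and Grover's algorithm~\cite{Grover} performs that search in~$\Oh^*(2^{k/2})$ steps. For general instances of treewidth~$k$, however, no quantum algorithm is known that improves on the base~$2$. We consider two questions about this gap.
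\begin{enumerate}
\item Is there a generic quantum speedup for dynamic programming on tree decompositions, as there is for exhaustive search?\label{q:tree}
\item Does the answer change for instances that are \emph{planar}, or that have a narrow \emph{linear layout}?\label{q:shape}
\end{enumerate}

There is good reason to hope for a positive answer to question~\ref{q:tree}. Ambainis et al.~\cite{ABIKPV} obtained quantum speedups for dynamic programming over subsets, by computing part of the table classically and searching through the remainder. Moreover, a yes-instance is certified by one entry from each table. A lower bound close to~$2^k$ must therefore show that such a short certificate is almost as hard to find as the tables are to compute. Question~\ref{q:shape} is the quantum counterpart of the questions studied by van Geffen et al.~\cite{GJKM}, who found that neither restriction helps.

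To make the word \emph{generic} precise we use the quantum random oracle model~\cite{BBBV,Boneh}, in which Grover's algorithm is provably optimal. An \emph{oracle formula} is a CNF formula that may also contain \emph{gates} of the form~$H(x)=y$, where~$H$ is a random function that algorithms can query in superposition. The width of a formula is that of its primal graph, and a formula is planar if its incidence graph is. (Section~\ref{sec:prelims} has the definitions.) The usual dynamic program handles gates as easily as clauses.

\subparagraph{Our results}
Our main theorem answers question~\ref{q:tree} negatively. It holds for algorithms with unlimited time and memory.

\newcommand{\treethm}{For every~$\varepsilon\in(0,1)$ there are a constant~$g$ and polynomial-time constructible oracle formulas~$\varphi_k$, for all sufficiently large~$k$, with the following properties. The formula~$\varphi_k$ has size~$\Oh(k)$, at most~$g$ gates, and treewidth at most~$k$. It is satisfiable with probability~$1-2^{-\Omega(k^2)}$. A quantum algorithm that makes at most~$2^{(1-\varepsilon)k}$ queries outputs a satisfying assignment with probability~$2^{-\Omega(k)}$.}
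\begin{theorem}\label{thm:tree}
\treethm
\end{theorem}

By self-reduction, the decision problem is hard as well.

\begin{corollary}[$\bigstar$]\label{cor:decision}
With probability~$1$ over~$H$, there is no~$\varepsilon>0$ such that a bounded-error quantum algorithm decides satisfiability of oracle formulas, given with a tree decomposition of width~$k$, in time~$\Oh^*((2-\varepsilon)^k)$.
\end{corollary}

These are oracle results, and they do not prove a lower bound for \textsc{Independent Set} itself. They do show what a faster algorithm would have to accomplish. Replacing~$H$ by a hash function with small Boolean formulas turns~$\varphi_k$ into an ordinary \textsc{Independent Set} instance of treewidth~$k+\Oh(\log k)$. A quantum algorithm with base below~$2$ would thus beat every generic attack, for all such hash functions at once (Corollary~\ref{cor:is} in the appendix).

Theorem~\ref{thm:tree} also has a cryptographic reading. Aggarwal et al.~\cite{ABLST} asked for a proof of work that a quantum computer cannot solve significantly faster than a classical one. They analyzed a puzzle based on collisions, where classical work~$N$ corresponds to quantum work about~$N^{2/3}$. Taking~$\varphi_k$ as the puzzle and~$N=2^k$ brings the exponent arbitrarily close to one. We know of no earlier puzzle with this guarantee.

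\begin{corollary}\label{cor:pow}
For every~$\varepsilon>0$ there is a puzzle in the random oracle model whose solutions have~$\Oh(\log N)$ bits and are verified with~$\Oh(1)$ queries. A classical algorithm solves it in time~$N(\log N)^{\Oh(1)}$ with probability~$1-N^{-\omega(1)}$. A quantum algorithm with~$N^{1-\varepsilon}$ queries solves it with probability~$N^{-\Omega(1)}$.
\end{corollary}

In view of~\cite{GJKM}, one might expect that the formulas~$\varphi_k$ can be made planar and laid out on a line. This is impossible, since question~\ref{q:shape} has a positive answer for formulas with few gates.

\newcommand{\paththm}{An oracle formula of size~$n$ with~$g\geq1$ gates and pathwidth or cutwidth at most~$k$ can be solved with~$2^{k/2}n^{\Oh(g)}$ quantum queries.}
\begin{theorem}\label{thm:path}
\paththm
\end{theorem}

\newcommand{\planarthm}{A planar oracle formula of size~$n$ with~$g\geq1$ gates and treewidth at most~$k$ can be solved with~$2^{0.9k}n^{\Oh(g)}$ quantum queries.}
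\begin{theorem}\label{thm:planar}
\planarthm
\end{theorem}

These two theorems bound the number of queries only, and not the running time. The exponent in Theorem~\ref{thm:path} is optimal, because the single gate~$H(x_1\cdots x_k)=0^k$ requires~$\Omega(2^{k/2})$ quantum queries~\cite{BBBV}. The same gate requires~$\Omega(2^k)$ classical queries, so both improvements are quantum effects.

The closest earlier work to Theorem~\ref{thm:tree} concerns approximate degree. Bun and Thaler~\cite{BT} obtained degree~$N^{1-\varepsilon}$ for constant-depth circuits on~$N$ bits by repeatedly encoding the input as an unordered list. Sherstov~\cite{Sherstov} reached the same bound for polynomial-size DNFs of constant width, which have certificates of constant size. We take the idea of an iterated list encoding from these papers. Their bounds are for worst-case inputs, and they do not address treewidth. An average-case bound with exponent close to one is known for finding a constant number of list entries with a given sum~\cite{Belovs17}, but no near-linear-time algorithm is known for that problem. Our contribution is an encoding that is hard on \emph{uniformly random} inputs, and whose certificates can be checked while holding only one address in each bag.

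\subparagraph*{Organization}
Section~\ref{sec:prelims} defines the model and lists the known facts that we use. Section~\ref{sec:lower} constructs the hard formulas and proves Theorem~\ref{thm:tree}. Section~\ref{sec:upper} develops a general query algorithm, from which Theorems~\ref{thm:path} and~\ref{thm:planar} follow. Section~\ref{sec:conc} lists open problems. Statements marked~($\bigstar$) are proved in the appendix.

\section{Preliminaries}\label{sec:prelims}
We write~$[n]=\{1,\ldots,n\}$ and use~$\oplus$ for bitwise exclusive or. The notation~$\Oh^*$ hides factors polynomial in the input size. A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its width is the largest bag size minus one. The \emph{adhesion} of a tree edge is the intersection of the bags at its ends. Treewidth is the least width of a tree decomposition, and pathwidth is the least width when the tree is a path. The cutwidth of a graph is at least its pathwidth~\cite{Bodlaender}, which is all we need to know about it.

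\subparagraph*{Oracle formulas}
The oracle assigns an independent, uniformly random sequence of bits to every binary string. Each formula specifies a word length~$m$, and~$H(a)$ denotes the first~$m$ bits assigned to the \emph{address}~$a$. An \emph{oracle formula} is a conjunction of \emph{constraints}. A constraint is either a clause or a \emph{gate}~$H(x_1\cdots x_r)=y_1\cdots y_m$, where each~$x_i$ and~$y_i$ is a variable or a constant. The \emph{size} of a formula is the total length of its constraints. The \emph{primal graph} joins two variables if they occur in a common constraint. The \emph{incidence graph} joins each constraint to its variables.

A query is the unitary map~$|a,w\rangle\mapsto|a,w\oplus H(a)\rangle$. Our lower bound is unaffected if queries may return further bits, since these can be fixed in advance. Probabilities are taken over the oracle and the measurements. An algorithm \emph{solves} a formula if, with probability at least~$2/3$, it outputs a satisfying assignment or correctly reports that there is none.

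\subparagraph*{Polynomials}
Let~$\Sigma$ and~$I$ be finite sets. A function~$P\colon\Sigma^I\to\mathbb{R}$ has \emph{degree at most~$d$} if it is a linear combination of functions that each depend on at most~$d$ coordinates.

\begin{fact}[\cite{Beals}]\label{fact:poly}
If a quantum algorithm makes~$T$ queries to a table in~$\Sigma^I$, then the probability that its output lies in a given set is a function of degree at most~$2T$ of the table.
\end{fact}

The next lemma is a form of the argument of Nisan and Szegedy~\cite{NS}. Here~$\mathbf{e}_p$ is the $p$-th unit vector.

\begin{lemma}[$\bigstar$]\label{lem:markov}
If~$f\colon\bits^n\to[-1,1]$ has degree at most~$\tau$ and~$n\geq2\tau^2$, then $\bigl|\frac1n\sum_{p}f(\mathbf{e}_p)-f(0)\bigr|\leq4\tau^2/n$.
\end{lemma}

For a signed measure~$\nu$ on~$\Sigma^I$ let~$\langle\nu,P\rangle=\sum_x\nu(x)P(x)$. Write~$\nu\equiv_\tau\nu'$ if~$\langle\nu,P\rangle=\langle\nu',P\rangle$ for all~$P$ of degree at most~$\tau$. Let~$\|\nu\|_{(\tau)}$ be the maximum of~$|\langle\nu,P\rangle|$ over all~$P\colon\Sigma^I\to[-1,1]$ of degree at most~$\tau$. Linear programming duality gives the following (cf.~\cite{BIVW}).

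\begin{fact}\label{fact:dual}
$\|\nu\|_{(\tau)}=\min\{\|\xi\|_1 : \xi\equiv_\tau\nu\}$.
\end{fact}

If~$\nu\equiv_\tau\xi$ and~$\nu'\equiv_\tau\xi'$, then~$\nu\otimes\nu'\equiv_\tau\xi\otimes\xi'$. Hence Fact~\ref{fact:dual} implies
\begin{equation}\label{eq:product}
\|\nu\otimes\nu'\|_{(\tau)}\leq\|\nu\|_{(\tau)}\cdot\|\nu'\|_{(\tau)}.
\end{equation}

\subparagraph*{Tools for the algorithms}
Section~\ref{sec:upper} relies on three known results. The first is Janson's inequality.

\begin{fact}[{\cite[Chapter 2]{JLR}}]\label{fact:janson}
Let~$W$ contain each element of a finite set independently with probability~$p$, and let~$\mathcal{G}$ be a nonempty family of nonempty subsets. Put~$\mu=\sum_{A\in\mathcal{G}}p^{|A|}$ and~$\overline\Delta=\sum p^{|A\cup A'|}$, where the second sum is over all ordered pairs of intersecting members, including~$A=A'$. Then~$W$ contains no member of~$\mathcal{G}$ with probability at most~$\exp(-\mu^2/\overline\Delta)$.
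\end{fact}

The second is the witness-size bound for the connectivity span program of Belovs and Reichardt.

\begin{fact}[\cite{BR}]\label{fact:conn}
Consider a known undirected graph with vertices~$x$ and~$x'$, in which the presence of each edge can be determined with at most one query. For~$\Delta,\kappa\geq1$, a bounded-error quantum algorithm with~$\Oh(\sqrt{\Delta\kappa})$ queries distinguishes the following cases: (a)~a path of at most~$\Delta$ present edges joins~$x$ to~$x'$; (b)~some vertex set containing~$x$ but not~$x'$ is left by at most~$\kappa$ edges, none of which is present.
\end{fact}

The third is obtained by taking a clique tree of a minimal triangulation.

\begin{fact}[\cite{BouchitteT,PS}]\label{fact:full}
A graph~$G$ of treewidth at most~$k$ has a tree decomposition of width at most~$k$, with at most~$|V(G)|$ nodes, that has the following property. For every tree edge with adhesion~$S$ and for either side of that edge, some component of~$G-S$ appears only in bags on that side and has neighborhood exactly~$S$.
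\end{fact}

\section{Lower bound for satisfiability on formulas of bounded treewidth}\label{sec:lower}
We regard the oracle as the encoding of a table, which in turn encodes another table, and so on for a constant number of levels. The formula asks for a certified value of one entry of the last table. At each level an entry is split into shares, and each share lies at an unknown position in a small \emph{box}. To certify a share it suffices to point at its position, whereas finding it takes a search. We arrange the boxes so that these searches cannot be shared efficiently between entries. Each level then divides the degree of any bounded polynomial by a fixed power of the table size, up to a small error, while the tables grow by only a polylogarithmic factor. We build the encoding in four steps: boxes, blocks, shuffles, and a tree of tables.

Fix~$\varepsilon$, and define the constants~$R=\lceil50/\varepsilon\rceil$ and~$c=R+10$. Throughout the section~$t$ is an integer that is sufficiently large in terms of~$R$, and
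\[
q=2^t,\qquad \tau=q^3,\qquad b=q^7,\qquad m=7t+1,\qquad \ell=\lceil2\log_2t\rceil,\qquad \lambda=2^\ell .
\]
A \emph{word} is an element of~$\Sigma=\bits^m$. A \emph{name} is an element of~$\bits^{7t}$, so there are~$b$ names.

\begin{definition}
A \emph{box} consists of~$2b\lambda$ \emph{slots}, indexed by strings of~$m+\ell$ bits. Each slot holds two words, its \emph{label} and its \emph{content}. A slot is \emph{idle} if its label starts with~$1$. A box is \emph{decoded} into a \emph{message}~$z\in\Sigma^b$ as follows. Independently for each name~$u$, \emph{designate} a uniformly random slot with label~$0u$, and let~$z_u$ be its content. If there is no such slot, let~$z_u$ be a uniformly random word.
\end{definition}

The message of a uniformly random box is uniform, and it is independent of the labels and designations. Let~$\mu_z$ be the distribution of the box conditioned on the message being~$z$. Under~$\mu_z$ the labels are uniform, the slot designated for~$u$ (if any) has content~$z_u$, and all other contents are uniform. Degrees are always measured with words as coordinates.

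\begin{lemma}\label{lem:box}
If~$z$ and~$z'$ differ only at one name~$u$, then~$\|\mu_z-\mu_{z'}\|_{(\tau)}\leq9/q$.
\end{lemma}
\begin{proof}
Let~$P$ have degree at most~$\tau$ and values in~$[-1,1]$. Let~$J$ consist of the idle slots and the slot designated for~$u$, if there is one. We condition on whether there is one, on~$J$, and on the words in all slots outside~$J$. These data have the same distribution under~$\mu_z$ and~$\mu_{z'}$. If no slot is designated for~$u$, the two conditional distributions coincide. Each slot is idle with probability~$1/2$, so~$|J|<b$ has probability~$2^{-\Omega(b)}$, and this case contributes at most~$1/q$.

In the remaining case, symmetry among the slots shows that the designated slot is uniform in~$J$. The other slots of~$J$ are independent, uniformly random idle slots. We may therefore sample the box by filling \emph{all} of~$J$ with random idle slots, which gives a box~$B$, and then overwriting a uniformly random slot of~$J$ with the pair~$(0u,z_u)$.

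Fix~$B$. For~$\omega\in\bits^J$ let~$f(\omega)$ be the value of~$P$ after all slots~$p$ with~$\omega_p=1$ have been overwritten by this pair. Every word of the box depends on at most one bit of~$\omega$, so~$f$ has degree at most~$\tau$. By Lemma~\ref{lem:markov}, the expected value of~$P$ after one random overwrite is within~$4\tau^2/b=4/q$ of~$P(B)$. The same holds for~$z'$, with the same distribution of~$B$. The two conditional expectations thus differ by at most~$8/q$.
\end{proof}

Lemma~\ref{lem:box} hides a change of a single word. Secret sharing reduces the error so far that the entire message is hidden. A \emph{block} consists of~$c$ boxes, and its message is the exclusive or of their messages. Let~$\nu_y$ be the distribution of a uniformly random block conditioned on its message being~$y$. Thus~$\nu_y$ is the average of~$\mu_{z^1}\otimes\cdots\otimes\mu_{z^c}$ over all tuples with~$z^1\oplus\cdots\oplus z^c=y$.

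\begin{lemma}\label{lem:block}
For every~$y\in\Sigma^b$ there is a signed measure~$\tilde\nu_y$ with~$\tilde\nu_y\equiv_\tau\nu_0$ and~$\|\tilde\nu_y-\nu_y\|_1\leq q^{-R-2}$.
\end{lemma}
\begin{proof}
Let~$\delta\in\Sigma^b$ be nonzero at only one name. Then
\[
\nu_y-\nu_{y\oplus\delta}=2^{1-c}\mathop{\E}_{z^1\oplus\cdots\oplus z^c=y}\ \bigotimes_{e=1}^c\bigl(\mu_{z^e}-\mu_{z^e\oplus\delta}\bigr).
\]
Indeed, after expanding the product, each of the~$2^{c-1}$ terms with an even number of shifts averages to~$\nu_y$, and each of the others averages to~$-\nu_{y\oplus\delta}$. By Lemma~\ref{lem:box} and~\eqref{eq:product}, we get~$\|\nu_y-\nu_{y\oplus\delta}\|_{(\tau)}\leq(9/q)^c$. Changing~$y$ into~$0$ one name at a time gives~$\|\nu_y-\nu_0\|_{(\tau)}\leq b(9/q)^c\leq q^{-R-2}$. By Fact~\ref{fact:dual} there is~$\xi\equiv_\tau\nu_y-\nu_0$ with~$\|\xi\|_1\leq q^{-R-2}$. Take~$\tilde\nu_y=\nu_y-\xi$.
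\end{proof}

An algorithm that reads a whole block learns~$b$ words at once. To make this useless, we split every table entry between two blocks, in such a way that few entries are recovered from any small set of blocks. The two blocks must be computable from the address of the entry without storing a second address. We therefore use a permutation that changes the address one digit at a time, as in a Feistel network.

\begin{definition}
Let~$Rt\leq r\leq(R+1)t$, and split strings of length~$r$ into~$d\leq R+1$ digits of at most~$t$ bits each. A \emph{shuffle} is a random permutation~$\pi$ of~$\bits^r$ of the following form. For~$i=1,\ldots,d$ in turn, replace digit~$x_i$ by~$x_i\oplus F_i(x_{-i})$. Here~$x_{-i}$ denotes the current values of the other digits, and~$F_1,\ldots,F_d$ are independent, uniformly random functions.

Put~$\pi_0=\mathrm{id}$ and~$\pi_1=\pi$. If~$\pi_\sigma(a)=(\beta,u)$, where~$u$ consists of the last~$7t$ bits, we say that~$a$ belongs to the \emph{group}~$(\sigma,\beta)$ and has name~$u$ there. The shuffle is \emph{dispersing} if for every set of~$s\leq q^{R-15}$ groups, at most~$q^2s$ addresses have both of their groups in the set.
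\end{definition}

\begin{lemma}\label{lem:shuffle}
A shuffle is dispersing with probability at least~$1-2q^{-2}$.
\end{lemma}
\begin{proof}
Fix a set of~$s\geq1$ groups. It determines sets~$S,T\subseteq\bits^r$ of size at most~$sb$ such that~$a$ has both groups in the set exactly if~$a\in S$ and~$\pi(a)\in T$. Suppose there are more than~$q^2s$ such addresses. The computation of~$\pi(a)$ reads~$d$ entries of the functions~$F_i$. Each entry of~$F_i$ is read by at most~$q$ addresses, because the first~$i-1$ steps form a bijection. Since~$q^2s/(dq)\geq\kappa:=(R+2)s$, we can greedily select~$\kappa$ of the addresses so that they read pairwise disjoint sets of entries.

A pair~$(a,a')$ determines which entries are read if~$\pi(a)=a'$, and what their values must be. For~$\kappa$ fixed pairs with disjoint sets of entries, all~$\kappa$ equalities therefore hold with probability~$2^{-r\kappa}$. So our set of groups violates the definition with probability at most
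\[
\binom{s^2b^2}{\kappa}2^{-r\kappa}\leq\Bigl(\frac{sb^2}{2^r}\Bigr)^{\kappa}\leq q^{-(R+2)s}.
\]
There are at most~$q^R$ groups, so the total failure probability is at most~$\sum_{s\geq1}q^{-2s}\leq2q^{-2}$.
\end{proof}

We now assemble the tables. Take a complete rooted tree of depth~$R$ in which each internal node~$v$ has~$4c$ children~$v(\sigma,e,f)$, for~$\sigma\in\bits$, $e\in[c]$, and~$f\in\{\lab,\con\}$. The tree has constant size. A node~$v$ of depth~$j$ carries a table~$X_v\colon\bits^{r_j}\to\Sigma$, where
\[
r_j=Rt+j(\ell+1)\leq(R+1)t.
\]
An internal node also carries its own shuffle of~$\bits^{r_j}$. The tables at the leaves and the functions defining the shuffles are disjoint parts of the oracle, distinguished by prefixes of constant length.

The tables at internal nodes exist only in the analysis, and they are obtained by decoding from the leaves upward. For each group~$(\sigma,\beta)$ at~$v$ we form a block. In its $e$-th box, slot~$p$ has label~$X_{v(\sigma,e,\lab)}(\beta,p)$ and content~$X_{v(\sigma,e,\con)}(\beta,p)$. The string~$(\beta,p)$ has length~$r_j-7t+m+\ell=r_{j+1}$, so these blocks partition the entries of the children of~$v$. Decode all boxes independently, and let~$y^{\sigma,\beta}$ be the message of the block of~$(\sigma,\beta)$. If~$a$ has name~$u$ in group~$(0,\beta)$ and name~$u'$ in group~$(1,\beta')$, then we set
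\[
X_v(a)=y^{0,\beta}_{u}\oplus y^{1,\beta'}_{u'}.
\]
We call these two words the \emph{halves} of the entry.

Let~$X^j$ denote the collection of all tables at depth~$j$. For fixed shuffles, $X^R,\ldots,X^0$ is a Markov chain in which every~$X^j$ is uniformly distributed. Conditioned on~$X^j=x$, the collection~$X^{j+1}$ can be sampled in two steps. First split each entry of~$x$ independently into two random halves, which defines a message~$y(B)$ for each block~$B$. Then sample from~$\bigotimes_B\nu_{y(B)}$.

\begin{lemma}\label{lem:hiding}
Fix dispersing shuffles at all internal nodes. Let~$P$ be a function of~$X^R$ with values in~$[-1,1]$ and degree at most~$q^{R-15}$. Then for all~$x$ and~$x'$,
\[
\bigl|\E[P\mid X^0=x]-\E[P\mid X^0=x']\bigr|\leq1/q.
\]
\end{lemma}
\begin{proof}
For a function~$Q$ of~$X^{j+1}$, define two functions of~$X^j$ by
\[
(E_jQ)(x)=\E\Bigl\langle\bigotimes\nolimits_B\nu_{y(B)},Q\Bigr\rangle,\qquad
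(\tilde E_jQ)(x)=\E\Bigl\langle\bigotimes\nolimits_B\tilde\nu_{y(B)},Q\Bigr\rangle,
\]
where the expectation is over the splitting of~$x$ into halves and~$\tilde\nu$ comes from Lemma~\ref{lem:block}. By the Markov property, $\E[P\mid X^0=x]=(E_0\cdots E_{R-1}P)(x)$. We show that~$\tilde E_j$ is close to~$E_j$ and that it lowers degrees.

\begin{claim}\label{claim:close}
$\|E_jQ-\tilde E_jQ\|_\infty\leq2q^{-2}\|Q\|_\infty$ for every~$Q$.
\end{claim}
\begin{claimproof}
There are~$(4c)^j\cdot2\cdot2^{r_j}/b\leq q^R$ blocks. The two product measures therefore have $\ell_1$-distance at most~$(1+q^{-R-2})^{q^R}-1\leq2q^{-2}$.
\end{claimproof}

\begin{claim}\label{claim:degree}
If~$Q$ has degree at most~$D\leq q^{R-15}$, then~$\tilde E_jQ$ has degree at most~$D/q$.
\end{claim}
\begin{claimproof}
By linearity we may assume that~$Q=\prod_BQ_B$, where~$Q_B$ depends on~$D_B$ words of block~$B$ and~$\sum_BD_B\leq D$. Call~$B$ \emph{open} if~$D_B>\tau$. At most~$D/\tau$ blocks are open. For every other block, $\langle\tilde\nu_{y(B)},Q_B\rangle=\langle\nu_0,Q_B\rangle$ does not depend on~$y(B)$. So~$(\tilde E_jQ)(x)$ is the expectation of a function of the halves that lie in open blocks.

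A single half of an entry is uniform, whatever the value of that entry, and different entries are split independently. Hence~$\tilde E_jQ$ depends only on the entries that have both halves in open blocks. Applying dispersion to each table at depth~$j$ and summing, there are at most~$q^2D/\tau=D/q$ such entries.
\end{claimproof}

By Claim~\ref{claim:degree}, the function~$\tilde E_0\cdots\tilde E_{R-1}P$ has degree less than one, so it is constant. No~$E_j$ increases the supremum norm. By Claim~\ref{claim:close}, the function~$E_0\cdots E_{R-1}P$ is therefore within~$(1+2q^{-2})^R-1\leq1/(2q)$ of this constant.
\end{proof}

Next we describe what the formula asks for.

\begin{definition}\label{def:cert}
A \emph{certificate} assigns an address~$a_v$ and a word~$w_v$ to each node~$v$, subject to the following conditions.
\begin{enumerate}
\item The address of the root is the all-zero string, and~$w_v=X_v(a_v)$ for every leaf~$v$.
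\item Let~$v$ be internal, let~$\sigma\in\bits$ and~$e\in[c]$, and let~$a_v$ have name~$u$ in the group~$(\sigma,\beta)$. Then both~$v(\sigma,e,\lab)$ and~$v(\sigma,e,\con)$ have the address~$(\beta,p)$ for some slot~$p$, and~$w_{v(\sigma,e,\lab)}=0u$.
\item For every internal~$v$ we have~$w_v=\bigoplus_{\sigma,e}w_{v(\sigma,e,\con)}$.
\end{enumerate}
\end{definition}

The definition refers only to the oracle, and not to the random choices made in decoding.

\begin{lemma}\label{lem:formula}
In time polynomial in~$t$ one can construct an oracle formula of size~$\Oh(t)$ with~$\Oh(1)$ gates whose satisfying assignments correspond to the certificates, together with a tree decomposition of width at most~$(R+30)t$.
\end{lemma}
\begin{proof}
We process the nodes from the root downward. When~$v$ is processed, $a_v$ and~$w_v$ are given as tuples of variables and constants. For the root they consist of zeros and of fresh variables, respectively. For a leaf we add the gate expressing~$X_v(a_v)=w_v$, and one bag with its variables.

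For an internal node we maintain a \emph{current address}, initially~$a_v$, and a \emph{remainder}, initially~$w_v$. We use two kinds of steps.
\begin{itemize}
\item A \emph{share step} for~$(\sigma,e)$ reads the current address as~$(\beta,u)$. It creates fresh variables for a slot~$p$, a word~$w$, and a new remainder, with clauses stating that the new remainder is the exclusive or of the old one and~$w$. It passes the address~$(\beta,p)$ and the word~$0u$ to~$v(\sigma,e,\lab)$, and the same address and the word~$w$ to~$v(\sigma,e,\con)$.
\item A \emph{shuffle step} for digit~$i$ adds a gate that writes the oracle word defining~$F_i(x_{-i})$ to~$m$ fresh variables. It replaces digit~$x_i$ of the current address by fresh variables, with clauses stating that they equal~$x_i\oplus F_i(x_{-i})$.
\end{itemize}
We perform the~$c$ share steps for~$\sigma=0$, then the shuffle steps for all digits, and then the~$c$ share steps for~$\sigma=1$. Finally, unit clauses force the remainder to be zero. These constraints express Definition~\ref{def:cert}. There are constantly many steps, and each adds~$\Oh(t)$ clauses of length at most three.

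Each step gets a bag containing the current address, the remainder, and the fresh variables of that step. We arrange the bags of~$v$ in a path, whose first bag contains the variables of~$a_v$ and~$w_v$. The first bag of each child is attached to the bag of its share step. A variable occupies consecutive bags of the path, and it enters the subtree of a child only through the first bag of that child. So we have a tree decomposition. Every bag has at most~$r_R+4m+\ell\leq(R+30)t$ variables.
\end{proof}

It remains to combine Lemmas~\ref{lem:hiding} and~\ref{lem:formula}. A certificate need not use designated slots, but we show that it does so often enough to predict an entry of~$X^0$.

\restate{thm:tree}{\treethm}
\begin{proof}
Let~$t=\lfloor k/(R+30)\rfloor$, and let~$\varphi_k$ be the formula of Lemma~\ref{lem:formula}. As~$46/(R+30)<\varepsilon$, we have~$2^{(1-\varepsilon)k}\leq q^{R-16}$ for large~$k$.

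Call a box \emph{regular} if for each name~$u$, the number of slots with label~$0u$ lies between~$1$ and~$2\lambda$. In a uniformly random box this number is binomial with mean~$\lambda\geq t^2$. There are~$q^{\Oh(1)}$ boxes and names, so by Chernoff's bound some box at some depth is irregular with probability~$\zeta=2^{-\Omega(t^2)}$. If all boxes are regular, we obtain a certificate by following designated slots from the root downward and setting~$w_v=X_v(a_v)$. This proves the statement about satisfiability.

Now consider an algorithm that makes at most~$q^{R-16}$ queries and outputs an assignment. By Lemma~\ref{lem:shuffle}, all shuffles are dispersing except with probability~$\Oh(q^{-2})$. Fix such shuffles, and fix all other oracle bits outside~$X^R$. Let~$w$ be the word that the output assigns to the root. By Fact~\ref{fact:poly}, for each~$\alpha\in\Sigma$ the probability that~$w=\alpha$ is a function of~$X^R$ of degree at most~$q^{R-15}$. Lemma~\ref{lem:hiding} gives
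\[
\Pr[w=x(0)\mid X^0=x]\leq\Pr[w=x(0)\mid X^0=0]+1/q
\]
for every table~$x$. Averaging over~$x$ yields~$\Pr[w=X^0(0)]\leq2^{-m}+1/q\leq2/q$.

Let~$\mathcal{E}_j$ be the event that the output is a certificate and that~$w_v=X_v(a_v)$ for all nodes~$v$ of depth~$j$. Then~$\mathcal{E}_R$ is the event that the algorithm succeeds, and we have just shown~$\Pr[\mathcal{E}_0]\leq2/q$. Suppose that~$\mathcal{E}_{j+1}$ holds and that all boxes in~$X^{j+1}$ are regular. For each triple~$(v,\sigma,e)$ with~$v$ of depth~$j$, the certificate selects a slot that really has the required label. There are at most~$G=(4c)^R$ triples, and their slots lie in different boxes. The designations in these boxes are made with fresh randomness, which the algorithm does not see. So all selected slots are designated with probability at least~$(2\lambda)^{-G}$, and in that case~$\mathcal{E}_j$ holds. Therefore
\[
\Pr[\mathcal{E}_{j+1}]\leq\zeta+(2\lambda)^G\Pr[\mathcal{E}_j].
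\]
Since~$R$ and~$G$ are constants and~$\lambda\leq2t^2$, we conclude that~$\Pr[\mathcal{E}_R]\leq t^{\Oh(1)}/q=2^{-\Omega(k)}$.
\end{proof}

\section{Quantum speedups for linear layouts and planar formulas}\label{sec:upper}
The formulas of Section~\ref{sec:lower} pass almost the same address to several subtrees. In this section we show that such branching is necessary for their hardness. Along a path of the decomposition, the partial solutions form a search tree, and quantum algorithms explore search trees quadratically faster~\cite{Montanaro}. The obstacle is that this tree can be much larger than the dynamic programming table, because many partial solutions reach the same entry. For a random oracle, we can discard most of these duplicates before making any query.

\begin{definition}
A \emph{segmentation} of a rooted tree decomposition partitions its nodes into \emph{segments}, each of which is a path from a node to one of its ancestors or a single node. Let~$a$ be the largest bag size in a segment. Let~$s$ be the size of the adhesion of the edge from its top node to the parent, with~$s=0$ at the root. The \emph{cost} of the segment is~$(a+s)/2$.
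\end{definition}

A \emph{demand} is a pair of an address and a word. It is \emph{met} if the oracle has that word at that address, which happens with probability~$p=2^{-m}$. A \emph{term} is a set of demands with distinct addresses, and it is \emph{live} if all of them are met. The following lemma plays the role of representative sets~\cite{BCKN}. Its proof resembles the sunflower arguments of Rossman~\cite{Rossman}.

\begin{lemma}\label{lem:prune}
Let~$g\geq1$ and~$0<\eta\leq1/3$. Every finite list~$\mathcal{A}$ of terms with at most~$g$ demands each has a sublist~$\mathcal{B}$ such that:
\begin{enumerate}
\item the probability that~$\mathcal{A}$ has a live member but~$\mathcal{B}$ has none is at most~$\eta|\mathcal{A}|$, and
\item the expected number of live members of~$\mathcal{B}$ is at most~$(4g\ln(1/\eta))^g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan~$\mathcal{A}$ in order. Keep a term if, conditioned on its being live, the probability that no previously kept term is live is at least~$\eta$. A union bound over the discarded terms gives the first property. No term is kept twice.

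Put~$L=4g\ln(1/\eta)$. For a term~$C$ let~$W(C)=\sum p^{|A\setminus C|}$, summed over the~$A\in\mathcal{B}$ that contain~$C$. We prove~$W(C)\leq L^{g-|C|}$ by downward induction on~$|C|$. The case~$C=\emptyset$ is the second property. The bound is clear if~$|C|=g$ or if no kept term contains~$C$. Otherwise let~$A^*$ be the last kept term containing~$C$, and put~$U=L^{g-|C|-1}\geq1$.

The term~$A^*$ contributes at most~$1$ to~$W(C)$. For an address~$a$ of~$A^*\setminus C$, the terms with a demand at~$a$ contribute~$\sum_wp\,W(C\cup\{(a,w)\})\leq U$. Let~$\mathcal{G}$ consist of the sets~$A\setminus C$ for all remaining kept terms~$A\supseteq C$. Then
\[
\mu:=\sum_{A\in\mathcal{G}}p^{|A|}\geq W(C)-(g+1)U.
\]
The members of~$\mathcal{G}$ use no address of~$A^*$, and they come from terms kept before~$A^*$. As~$A^*$ was kept, with probability at least~$\eta$ no member of~$\mathcal{G}$ is live. In particular, none is empty.

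This probability can only increase if all demands are instead met independently with probability~$p$. To see this, change the model for one address~$a$ at a time, and fix the outcomes at all other addresses. Either some member is already live, or some member becomes live exactly if one of a certain set of~$i$ demands at~$a$ is met. The latter has probability~$ip$ under the oracle, and at most~$ip$ under independence. We may thus apply Fact~\ref{fact:janson}, unless~$\mathcal{G}$ is empty and~$\mu=0$. By induction and~$L\geq2g$,
\[
\overline\Delta\leq\sum_{A\in\mathcal{G}}p^{|A|}\sum_{\emptyset\neq S\subseteq A}W(C\cup S)\leq\mu\sum_{i\geq1}g^iL^{g-|C|-i}\leq2gU\mu.
\]
So~$\eta\leq\exp(-\mu/(2gU))$, which gives~$W(C)\leq(g+1+2g\ln(1/\eta))U\leq LU$.
\end{proof}

\begin{theorem}\label{thm:segments}
Let~$\varphi$ be an oracle formula of size~$n$ with~$g\geq1$ gates. Suppose that it has a tree decomposition with at most~$n$ nodes and a segmentation in which all segments have cost at most~$\gamma$. Then~$\varphi$ can be solved with~$2^\gamma n^{\Oh(g)}$ quantum queries.
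\end{theorem}
\begin{proof}
Assign each constraint to a bag that contains its variables. We turn each segment into a sequence of \emph{steps}, starting from an empty current bag and moving upward. At each node we introduce its missing variables one at a time, join the child segments attached there one at a time, and check the assigned constraints one at a time. Then we forget the variables that are absent from the parent bag, or all variables at the root. The total number of steps is~$Z=\Oh(n^2)$.

A \emph{partial solution} at a step is an assignment to all variables seen so far, including those of joined segments, that satisfies the clauses checked so far and for which the demands of the checked gates form a term. It is live if this term is live. Its \emph{trace} is its restriction to the current bag.

We define a family of \emph{retained} partial solutions for each step, starting with the empty assignment. A partial solution is a \emph{candidate} if its restriction to the previous step is retained. At a join, its restriction to the last step of the child segment must be retained as well. For each trace separately, we apply Lemma~\ref{lem:prune} with~$\eta=2^{-n}/(10Z)$ to the terms of the candidates, and retain the candidates that are kept. This requires no queries. Let~$\Lambda=(4g\ln(1/\eta))^g=n^{\Oh(g)}$.

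\begin{claim}\label{claim:good}
With probability at least~$0.8$, the following holds at every step. The trace of every live partial solution is also the trace of a live retained one. Moreover, at most~$10Z\Lambda\cdot2^{i}$ retained partial solutions are live, where~$i$ is the size of the current bag.
\end{claim}
\begin{claimproof}
A step has at most~$2^n$ candidates. So with probability at least~$0.9$, at every step, the trace of every live candidate is the trace of a live retained partial solution. The first statement now follows by induction. Given a live partial solution, replace its restriction to the previous step by a live retained one with the same trace, and at a join do the same for the child. The pieces overlap only in the variables of their traces, so the result is a live candidate with the original trace. The second statement fails with probability at most~$0.1$, by Markov's inequality and a union bound over the steps.
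\end{claimproof}

Assume from now on that the conclusion of Claim~\ref{claim:good} holds. The \emph{targets} of a segment are its retained partial solutions at the last step. We process the segments bottom-up and list the live targets of each.

\begin{claim}\label{claim:list}
Given the live targets of its child segments, the live targets of a segment can be listed with~$2^{\gamma}n^{\Oh(g)}$ queries and error probability at most~$1/(10n)$.
\end{claim}
\begin{claimproof}
The retained partial solutions of the segment form a known rooted tree, in which the parent is the restriction to the previous step. At each join, delete the extensions by a target of the child that is not live, along with their descendants. An edge that checks a gate is \emph{present} if the demand of the gate is met, which takes one query to determine. All other edges are present. A node is live exactly if all edges above it are present.

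Call an absent edge \emph{blocked} if its upper end is live. A node has at most one child at a step that checks a gate. So for the parameters~$a$ and~$s$ of the segment, at most~$M=10Z^2\Lambda2^a$ edges are blocked, and at most~$K=10Z\Lambda2^s$ targets are live. By inserting edges that are always present, we make the tree binary, with fewer than~$\Delta=\Oh(nZ)$ levels. Put~$\kappa=\lceil M/K\rceil$.

To \emph{test} a live node~$x$, join all targets in its subtree to a new vertex~$x'$ by present edges, and apply Fact~\ref{fact:conn}. The test accepts if the subtree contains a live target. It rejects if the subtree contains no live target and at most~$\kappa$ blocked edges, since the live nodes of the subtree then form the set in case~(b). Otherwise its answer is arbitrary. By~$n^{\Oh(1)}$ repetitions we make the errors small enough for a union bound over all nodes.

Start at the root. Whenever the test of a node accepts, query the edges to its children and continue with the live children. This search reaches every live target. At most~$\Delta K$ nodes have a live target in their subtree. At most~$\Delta M/\kappa\leq\Delta K$ nodes have more than~$\kappa$ blocked edges in their subtree, because subtrees on the same level are disjoint. Hence we perform~$\Oh(\Delta K)$ tests, for a total of~$K\sqrt{\kappa}\,n^{\Oh(1)}=2^{(a+s)/2}n^{\Oh(g)}$ queries.
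\end{claimproof}

The live targets of the root segment are satisfying assignments, and by Claim~\ref{claim:good} there is one whenever~$\varphi$ is satisfiable. We stop the algorithm if it exceeds its query budget. It fails with probability at most~$0.2+0.1<1/3$.
\end{proof}

\restate{thm:path}{\paththm}
\begin{proof}
The formula has a path decomposition of width at most~$k$ with at most~$n$ nodes. Rooted at one end, it is a single segment of cost at most~$(k+1)/2$. Apply Theorem~\ref{thm:segments}.
\end{proof}

In a planar formula, three disjoint connected parts cannot share three variables. This forces the large adhesions to line up along paths.

\restate{thm:planar}{\planarthm}
\begin{proof}
Take the decomposition of the primal graph given by Fact~\ref{fact:full}.

\begin{claim}\label{claim:three}
If three tree edges meet at a node, then their adhesions satisfy~$|S_1|+|S_2|+|S_3|\leq2k+4$.
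\end{claim}
\begin{claimproof}
For each of the edges, take a component~$C_i$ with neighborhood~$S_i$ on the side away from the node. No bag meets two of these components, so no constraint does. In the incidence graph, $C_i$ and the constraints that meet it form a connected set. These three sets are pairwise disjoint and avoid the bag of the node, and each is adjacent to every variable of~$S_1\cap S_2\cap S_3$. As the incidence graph has no~$K_{3,3}$ minor, there are at most two such variables. Every other variable of the bag lies in at most two of the adhesions, so the sum is at most~$2(k+1)+2$.
\end{claimproof}

Call a tree edge \emph{heavy} if its adhesion has more than~$0.8k+2$ variables. By Claim~\ref{claim:three}, a node meets at most two heavy edges. The heavy edges thus partition the nodes into paths, some of which may be single nodes. Root the tree at an end of one of these paths. That path becomes a segment of cost at most~$(k+1)/2$.

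Every other path has a unique edge leading toward the root, which is not heavy. Let~$S$ be its adhesion. If this edge leaves from an end of the path, then the path is a segment of cost at most~$((k+1)+(0.8k+2))/2=0.9k+1.5$. Otherwise it leaves from a node with two heavy edges, and Claim~\ref{claim:three} gives~$|S|\leq0.4k$. In that case we add~$S$ to all bags of the path and move the edge to one of its ends. The result is again a tree decomposition, and the adhesions of the edges between paths are unchanged. The path is now a segment of cost at most~$((1.4k+1)+0.4k)/2=0.9k+0.5$. Theorem~\ref{thm:segments} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}
Relative to a random oracle, quantum algorithms cannot improve the base of dynamic programming on tree decompositions. For formulas with a constant number of gates, the optimal base of the quantum query complexity is~$2$ for treewidth and~$\sqrt2$ for pathwidth, and it is at most~$2^{0.9}$ for planar formulas of bounded treewidth. Classical query complexity does not distinguish these three cases.

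Several questions remain. Our upper bounds keep their exponents for polynomial-size formulas with~$o(k/\log k)$ gates, but they say nothing when the gates are much more numerous. Do the speedups survive in that case, and can they be realized in running time? What is the right exponent for planar formulas, between~$1/2$ and~$0.9$? The formulas of Theorem~\ref{thm:tree} use~$2^{\Oh(R\log R)}$ gates for~$R=\Theta(1/\varepsilon)$, which is far too many for a practical proof of work, and we have not studied the cost of solving many puzzles at once. Finally, it would be valuable to derive the quantum optimality of the base~$2$ for \textsc{Independent Set} from an assumption that does not involve an oracle.

\clearpage
\appendix

\section{Proof of Lemma~\ref{lem:markov}}
\begin{proof}
The average of~$f$ over the strings of weight~$i$ equals~$F(i)$ for a univariate polynomial~$F$ of degree at most~$\tau$. Let~$M$ be the maximum of~$|F'|$ on~$[0,n]$. Since~$|F|\leq1$ at the integers~$0,\ldots,n$, we have~$|F|\leq1+M/2$ on the whole interval. Markov's inequality for polynomials gives~$M\leq(2\tau^2/n)(1+M/2)$. As~$\tau^2/n\leq1/2$, it follows that~$|F(1)-F(0)|\leq M\leq4\tau^2/n$.
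\end{proof}

\section{Consequences for decision problems}
\begin{proof}[Proof of Corollary~\ref{cor:decision}]
Fix a quantum algorithm, clocked to run in time~$2^{(1-\delta)k}n^C$ for a rational~$\delta\in(0,1)$ and an integer~$C$. Suppose that the oracles relative to which it is correct on all formulas have measure~$\rho>0$. Substituting constants for variables does not increase the width. We can therefore fix the variables of~$\varphi_k$ one at a time, using~$\Oh(\log k)$ runs of the algorithm for each. This takes~$2^{(1-\delta)k}k^{\Oh(1)}$ queries and yields a satisfying assignment with probability at least~$\frac23(\rho-o(1))$. For large~$k$ this contradicts Theorem~\ref{thm:tree} with~$\varepsilon=\delta/2$. So~$\rho=0$, and the corollary follows because there are only countably many clocked algorithms.
\end{proof}

\begin{corollary}\label{cor:is}
Suppose that a bounded-error quantum algorithm solves \textsc{Independent Set} in time~$\Oh^*(2^{(1-\delta)k})$ on graphs given with a tree decomposition of width~$k$. Let the oracle in~$\varphi_k$ be replaced by any function whose output bits are given by Boolean formulas of fan-in two and size~$2^{o(k)}$. Then a satisfying assignment, if one exists, can be found in quantum time~$2^{(1-\delta+o(1))k}$.
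\end{corollary}
\begin{proof}
For each gate and each output bit, introduce a variable for every node of the Boolean formula. Add clauses of length at most three that relate each node to its children, and the root to the output bit. For each node create a bag containing the variables of the gate, the node, and its children. Arrange these bags like the formula, and attach them to a bag that contains the variables of the gate. This gives a 3-CNF formula of size~$2^{o(k)}$ with a decomposition of width at most~$k+3$.

Iwata and Yoshida~\cite{IY} reduce 3-SAT with a decomposition of width~$w$, in polynomial time, to \textsc{Independent Set} with a decomposition of width~$w+\Oh(\log w)$. The assumed algorithm thus decides satisfiability within the stated time, also after fixing variables. Self-reduction over the~$\Oh(k)$ variables of~$\varphi_k$ produces an assignment.
\end{proof}

For~$\varepsilon<\delta$, Theorem~\ref{thm:tree} shows that no algorithm achieves this running time against a random function.

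\end{document}
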